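\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bP}{\bar{\Phi}}

\title{Dobrushin-Type Conditions for Subcriticality\\ of Quantum Spin Lattice Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two criteria for the uniqueness of Kubo-Martin-Schwinger (KMS) states of quantum spin systems on a countable set.
Neither involves the single-site potentials or the dimensions of the single-site Hilbert spaces.
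The first is $\beta\sup_x\sum_{X\ni x}e^{\varepsilon(|X|-1)}\|\bP_X\|<(e^\varepsilon-1)/2$ for some $\varepsilon>0$, where $\bP$ is the multilocal potential.
For pair interactions it yields Dobrushin's classical condition with constant $1/2$, and no constant above $1$ is possible.
The second is $\beta\sup_x\sum_{X\ni x}|X|^2\|\bP_X\|\leq10^{-3}$.
It replaces the exponential decay in $|X|$ required by earlier criteria with a second moment, and we show that no moment of order below $1/2$ suffices.
Both proofs use the local exchange of two copies of a site.
\end{abstract}

\section{Introduction}

Thermal equilibrium of a quantum system with $C^*$-algebra $\mathfrak{A}$ and dynamics $\tau$ is expressed by the KMS condition \cite{BR}.
A state $\omega$ is a \textbf{$(\beta,\tau)$-KMS state} if
\begin{align}\label{Eq: KMS}
\omega(A\,\tau_{i\beta}(B))=\omega(BA)
\end{align}
for all $A\in\mathfrak{A}$ and all entire analytic $B\in\mathfrak{A}$.
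We consider spin systems on a countable set $\Gamma$, with a finite-dimensional Hilbert space at each site and quasi-local algebra $\A_\Gamma$.
The dynamics $\tau^\Gamma$ is generated by single-site potentials $\Psi=\{\Psi_x\}_{x\in\Gamma}$ and a multilocal potential $\bP=\{\bP_X\}_{X\Subset\Gamma,\,|X|\geq2}$.
An inverse temperature is \textbf{subcritical} if the KMS state is unique at every smaller $\beta$.
We measure $\bP$ by
\begin{align*}
\|\bP\|_\varepsilon:=\sup_{x\in\Gamma}\sum_{X\ni x}e^{\varepsilon(|X|-1)}\|\bP_X\|\,,
\qquad
m_p(\bP):=\sup_{x\in\Gamma}\sum_{X\ni x}|X|^p\|\bP_X\|\,.
\end{align*}

The benchmark is the classical theory.
By Dobrushin's theorem \cite{Dobrushin}, in the form given by Simon \cite{Simon} (see also \cite[Prop. 8.8]{Georgii}), a classical potential $\varphi$ has a unique Gibbs measure if
\begin{align}\label{Eq: Dobrushin}
\beta\sup_{x\in\Gamma}\sum_{X\ni x}(|X|-1)\|\varphi_X\|<1\,.
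\end{align}
This condition ignores the single-site potentials and the size of the spin space, it has a polynomial weight, and its constant is optimal.

The quantum results are weaker in each of these respects.
The criteria of \cite[Prop. 6.2.45, Thm. 6.2.46]{BR} and \cite{FU} use exponential weights which grow with the single-site dimension.
Drago, Pettinari and van de Ven removed this dependence, first for quantizations of smooth classical potentials \cite{DPV1} and then in general.
They prove uniqueness if $\Psi$ commutes with $\bP$ and
\begin{align}\label{Eq: DPV}
\exists\varepsilon>0\mid\quad\beta\|\bP\|_{\varepsilon+\log3}<\frac16\,\frac{\varepsilon}{1+e^\varepsilon}\,,
\end{align}
see \cite[Thm. 1.1]{DPV2}.
Without commutation, each $\|\bP_X\|$ has to be multiplied by $\exp(2\beta\sum_{x\in X}\|\Psi_x\|)$ \cite[Thm. 1.3]{DPV2}.

Thresholds independent of $\Psi$ have since been found for the mixing of Gibbs samplers.
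Bakshi, Moitra and Tan \cite{BMT} treat $k$-body qubit interactions of degree $D$, with terms of norm at most one, for $\beta\leq c(Dk)^{-3}$.
Rouz\'e and Stilck Fran\c{c}a \cite{RS} treat finite-range interactions with bounded local dimension on graphs of polynomial growth.
From the latter work, Wesle \cite[Lem. 3.1]{Wesle} deduced uniqueness of the KMS state for a nearest-neighbour spin-one model, uniformly in the field.
See also \cite{Bergamaschi} for all-to-all interactions.
Apart from results for one-dimensional systems \cite{Araki75} and for special models \cite{AKRT}, all uniqueness criteria for non-commuting potentials known to us require that $|X|$ be bounded or that $\|\bP_X\|$ decay exponentially in $|X|$.

In our results $\Psi$ is arbitrary, and neither $\|\Psi_x\|$ nor the single-site dimension has to be bounded in $x$.
The dynamics is constructed in Section \ref{Subsec: dynamics}.

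\begin{theorem}\label{Thm: exponential}
Let $\beta>0$ satisfy
\begin{align}\label{Eq: exponential condition}
\exists\varepsilon>0\mid\quad\beta\|\bP\|_\varepsilon<\frac{e^\varepsilon-1}{2}\,.
\end{align}
Then, for every $\Psi$, there is exactly one $(\beta,\tau^\Gamma)$-KMS state on $\A_\Gamma$.
\end{theorem}

This contains both quantum theorems of \cite{DPV2} and enlarges their range of $\beta$ by a factor of more than $50$.
For interactions among boundedly many sites it takes the following form.

\begin{corollary}\label{Cor: k-body}
Assume that $\bP_X=0$ for $|X|>k$.
For every $\Psi$ the $(\beta,\tau^\Gamma)$-KMS state is unique if
\begin{align*}
\beta\sup_{x\in\Gamma}\sum_{y\neq x}\|\bP_{\{x,y\}}\|<\frac12\quad(k=2)\,,
\qquad
\beta\,(k-1)\sup_{x\in\Gamma}\sum_{X\ni x}\|\bP_X\|\leq\frac1{2e}\quad(k\geq3)\,.
\end{align*}
\end{corollary}

The second theorem dispenses with exponential decay.

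\begin{theorem}\label{Thm: polynomial}
Let $\beta>0$ satisfy
\begin{align}\label{Eq: polynomial condition}
\beta\sup_{x\in\Gamma}\sum_{X\ni x}|X|^2\|\bP_X\|\leq10^{-3}\,.
\end{align}
Then, for every $\Psi$, there is exactly one $(\beta,\tau^\Gamma)$-KMS state on $\A_\Gamma$.
\end{theorem}

We do not prove the full quantum analogue of \eqref{Eq: Dobrushin}.
Corollary \ref{Cor: k-body} reaches it up to a factor $2$ for pair interactions, and up to a factor $2e$ when all terms involve the same number of sites.
For general potentials Theorem \ref{Thm: polynomial} needs one more power of $|X|$.
In Section \ref{Subsec: sharpness} we show that the constant $1/2$ cannot be raised above $1$, and that the exponent $2$ cannot be lowered below $1/2$.

For Theorem \ref{Thm: exponential} we take two copies of the system and regard the exchange of the copies at one site as a broken local symmetry.
Restoring it site by site gives a recursion in which imaginary-time correlations are bounded by Araki's estimate, so that no operator is ever evolved in imaginary time.
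Duplication goes back to Ginibre \cite{Ginibre}, swap arguments appear in the quantum cluster expansions of \cite{Kliesch,AHLW}, and our recursion resembles the random-walk representation of \cite{BFS}.

For Theorem \ref{Thm: polynomial} we contract a Lipschitz seminorm with a Markov semigroup which preserves every KMS state.
This strategy is due to Majewski and Zegarli\'nski \cite{MZ}. It was developed for Gibbs samplers in \cite{RSA,BLMT} and applied to KMS uniqueness in \cite{Wesle}.
Our generator is of the type constructed by Park \cite{Park}, see also \cite{CKG}, and like that of \cite{RS} it perturbs a local Gibbs reset.
Here the jump operator is the exchange with an auxiliary spin, which removes the dependence on the dimension.
The decomposition into balls is replaced by a summed bound on double commutators, which removes the need for geometry and for exponential decay.

Section \ref{Sec: uniqueness} contains the setting and the proofs of both theorems.
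Section \ref{Sec: consequences} compares the resulting temperatures with those of \cite{DPV2}, discusses sharpness, and gives a subcritical region common to classical and quantum systems.

\section{Uniqueness results for quantum KMS states}\label{Sec: uniqueness}

Sections \ref{Subsec: algebra} and \ref{Subsec: dynamics} serve both theorems.
Theorem \ref{Thm: exponential} is proved in Sections \ref{Subsec: perturbed}--\ref{Subsec: proof exponential}, and Theorem \ref{Thm: polynomial} in Sections \ref{Subsec: double}--\ref{Subsec: proof polynomial}.

\subsection{Quasi-local algebra and oscillations}\label{Subsec: algebra}

For $\Lambda\Subset\Gamma$ let $\A_\Lambda=\mathcal{B}(\bigotimes_{x\in\Lambda}\mathcal{H}_x)$, where $\dim\mathcal{H}_x<\infty$, and let $\A_\Gamma$ be the inductive limit.
The potentials $\Psi_x\in\A_x$ and $\bP_X\in\A_X$ are self-adjoint.
We abbreviate $m_p=m_p(\bP)$.
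Throughout we assume $m_1<\infty$, which follows from either \eqref{Eq: exponential condition} or \eqref{Eq: polynomial condition}.

Let $\U_x$ be the unitary group of $\A_x$.
The \textbf{oscillations} of $A\in\A_\Gamma$ are
\[
o_x(A):=\sup_{U\in\U_x}\|[U,A]\|\,,\qquad o_X(A):=\sum_{x\in X}o_x(A)\,,\qquad\ell(A):=o_\Gamma(A)\,.
\]
They are unchanged when $A$ is conjugated by single-site unitaries.
Let $E_x(A):=\int_{\U_x}U^*AU\dd U$, with normalized Haar measure, and $E_X:=\prod_{x\in X}E_x$.
For infinite $X$ the product is a strong limit.
Then $o_z(E_XA)\leq o_z(A)$ and
\begin{align}\label{Eq: average}
A-E_xA=\int_{\U_x}U^*[U,A]\dd U\,.
\end{align}
Telescoping gives $\|A-E_XA\|\leq o_X(A)$.
Since $E_XA$ commutes with $\A_X$ and $E_\Gamma A$ is a scalar,
\begin{align}\label{Eq: commutator bound}
\|[B,A]\|\leq2\|B\|\,o_X(A)\quad\forall B\in\A_X\,,
\qquad
\operatorname{dist}(A,\mathbb{C}1)\leq\ell(A)\,.
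\end{align}

\subsection{Dynamics for arbitrary $\Psi$}\label{Subsec: dynamics}

Let $H_\Lambda:=\sum_{x\in\Lambda}\Psi_x+\sum_{X\subseteq\Lambda}\bP_X$ and $\tau^\Lambda_t(A):=e^{itH_\Lambda}Ae^{-itH_\Lambda}$.
Define the matrices
\[
J_{yz}:=\sum_{X\ni y,z}\|\bP_X\|\,,\qquad D(t):=e^{4|t|J}\,.
\]
They are symmetric with non-negative entries.
Moreover $D_{yy}(t)\geq1$, and the columns of $D(t)$ sum to at most $e^{4m_1|t|}$.
The next lemma is a Lieb-Robinson bound. That such bounds do not depend on $\Psi$ is known from \cite{NRSS}.

\begin{lemma}\label{Lem: dynamics}
As $\Lambda\uparrow\Gamma$, $\tau^\Lambda_t$ converges strongly, locally uniformly in $t$, to a strongly continuous group of automorphisms $\tau^\Gamma_t$.
Each $A\in\A_Y$, $Y\Subset\Gamma$, lies in the domain of its generator $\delta$, and
$\delta(A)=i\sum_{x\in Y}[\Psi_x,A]+i\sum_{X\cap Y\neq\varnothing}[\bP_X,A]$.
For $\tau=\tau^\Lambda$ or $\tau=\tau^\Gamma$ and all $A\in\A_\Gamma$,
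\begin{align}\label{Eq: LR}
o_y(\tau_t(A))\leq\sum_zD_{yz}(t)\,o_z(A)\,,
\qquad
\ell(\tau_t(A))\leq e^{4m_1|t|}\ell(A)\,.
\end{align}
\end{lemma}

\begin{proof}
Take $t\geq0$, the other case being the same.
Fix $y$, let $W:=\sum_{X:\,y\in X\subseteq\Lambda}\bP_X$, and let $\tau'$ be generated by $H_\Lambda-W$.
The site $y$ is decoupled under $\tau'$.
Hence $U_s:=\tau'_{s-t}(U)$ belongs to $\U_y$ whenever $U$ does.
Put $A_s:=\tau^\Lambda_s(A)$.
Differentiating $s\mapsto\tau'_{t-s}([U_s,A_s])$ gives
\begin{align}\label{Eq: Duhamel}
[U,A_t]=\tau'_t([U_0,A])+i\int_0^t\tau'_{t-s}\big([U_s,[W,A_s]]\big)\dd s\,.
\end{align}
By \eqref{Eq: commutator bound}, $o_y(A_t)\leq o_y(A)+4\int_0^t\sum_zJ_{yz}o_z(A_s)\dd s$.
Iterating this inequality proves \eqref{Eq: LR} for $\tau^\Lambda$.

For $A\in\A_Y$ and $Y\subseteq\Lambda\subseteq\Lambda'$ we then have
\[
\|\tau^{\Lambda'}_t(A)-\tau^\Lambda_t(A)\|
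\leq\int_0^t\|[H_{\Lambda'}-H_\Lambda,A_s]\|\dd s
\leq2t\sum_{y,z}\Big(\sum_{X\ni y,\,X\not\subseteq\Lambda}\|\bP_X\|\Big)D_{yz}(t)o_z(A)\,.
\]
This tends to zero as $\Lambda\uparrow\Gamma$ by dominated convergence, so the limit exists.
The bound \eqref{Eq: LR} and the identity $A_t=A+\int_0^t\tau^\Lambda_s(i[H_\Lambda,A])\dd s$ pass to the limit.
\end{proof}

It follows that weak$^*$ limit points of finite-volume Gibbs states are $(\beta,\tau^\Gamma)$-KMS states \cite[Props. 5.3.25, 6.2.15]{BR}.
Only uniqueness remains to be proved.

Both proofs use the \textbf{doubled algebra} $\tilde\A_\Gamma:=\A_\Gamma\otimes\A_\Gamma$, which is the quasi-local algebra over the spaces $\mathcal{H}_x\otimes\mathcal{H}_x$.
We write $A^{(1)}$ and $A^{(2)}$ for the two copies of $A$, and $S_x\in\tilde\A_x$ for the self-adjoint unitary exchanging the two factors at $x$.
The single-site potential drops out of our estimates because
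\begin{align}\label{Eq: swap}
[S_x,\tilde\Psi_x]=0\,,\qquad\tilde\Psi_x:=\Psi_x^{(1)}+\Psi_x^{(2)}\,.
\end{align}

\subsection{Perturbed KMS functionals}\label{Subsec: perturbed}

Let $(\mathfrak{A},\tau)$ be a unital $C^*$-dynamical system with generator $\delta$.
For $P=P^*\in\mathfrak{A}$ let $\tau^P$ be generated by $\delta+i[P,\cdot\,]$.
A KMS functional is a positive multiple of a KMS state.
We use two theorems of Araki \cite{Araki68,Araki73}, see also \cite[Sec. 5.4.1]{BR} and \cite[Sec. 5]{DJP}.
They hold for every $(\beta,\tau)$-KMS functional $\omega$.
\begin{enumerate}[({A}1)]
\item
The function $\omega(B_0\tau_{t_1}(B_1)\cdots\tau_{t_n}(B_n))$ has a continuous extension to the tube $0\leq\operatorname{Im}t_1\leq\dots\leq\operatorname{Im}t_n\leq\beta$, analytic in the interior and bounded by $\omega(1)\prod_j\|B_j\|$.
We denote the extension by the same expression.
\item
The series
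\[
\omega^P(A):=\sum_{n\geq0}(-1)^n\int_{0\leq s_1\leq\dots\leq s_n\leq\beta}\omega\big(A\,\tau_{is_1}(P)\cdots\tau_{is_n}(P)\big)\dd s
\]
defines a $(\beta,\tau^P)$-KMS functional, and $(\omega^P)^Q=\omega^{P+Q}$.
\end{enumerate}
For a matrix algebra and $\omega=\operatorname{tr}(e^{-\beta H}\,\cdot\,)$ one has $\omega^P=\operatorname{tr}(e^{-\beta(H+P)}\,\cdot\,)$, and (A1) is H\"older's inequality.

By a \textbf{tensor} we mean an element of a real algebraic tensor power $\mathfrak{A}_{\mathrm{sa}}^{\otimes(n+1)}$, $n\geq0$, with the projective norm $\|\cdot\|$.
Automorphisms of $\mathfrak{A}$ act on all factors of a tensor simultaneously, and this action is isometric.
Set $Z(P):=\omega^P(1)>0$ and define a linear form on tensors by
\[
F_P(A\otimes Q_1\otimes\dots\otimes Q_n):=\beta^{-n}\sum_{\sigma}\int_{0\leq s_1\leq\dots\leq s_n\leq\beta}\omega^P\big(A\,\tau^P_{is_1}(Q_{\sigma(1)})\cdots\tau^P_{is_n}(Q_{\sigma(n)})\big)\dd s\,,
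\]
where $\sigma$ runs over the permutations of $\{1,\dots,n\}$.

\begin{lemma}\label{Lem: forms}
For all tensors $T$ and self-adjoint $P,Q$:
\begin{enumerate}[(i)]
\item $|F_P(T)|\leq Z(P)\|T\|$;
\item $\frac{\mathrm{d}}{\mathrm{d}r}F_{P+rQ}(T)=-\beta F_{P+rQ}(T\otimes Q)$;
\item $r\mapsto Z(P+rQ)$ is convex;
\item if $S$ is a self-adjoint unitary fixed by $\tau^P$, then $F_P$ is invariant under $\operatorname{Ad}S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is (A1) for $\omega^P$.
By (A2), $\omega^{P+Q}(A)=\sum_n\frac{(-\beta)^n}{n!}F_P(A\otimes Q^{\otimes n})$.
So $(-\beta)^nF_P(A\otimes\cdot\,)$ is the $n$-th derivative of the real-analytic map $P\mapsto\omega^P(A)$, which gives (ii).

For (iii), the second derivative at $r=0$ is $\beta^2F_P(1\otimes Q\otimes Q)$.
This is an integral of the numbers $\omega^P(Q\tau^P_{is}(Q))$, $0\leq s\leq\beta$, against a positive weight.
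These numbers are non-negative, being values of the Laplace transform of a spectral measure.
As $P$ is arbitrary, convexity follows.

For (iv), \eqref{Eq: KMS} gives $\omega^P(SBS)=\omega^P(B)$, and $\operatorname{Ad}S$ commutes with $\tau^P$.
The real-time correlations are therefore invariant, and so are their extensions.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: exponential}}\label{Subsec: proof exponential}

Equip $\tilde\A_\Gamma$ with the potentials $\tilde\Psi_x$ and $\tilde\Phi_X:=\bP_X^{(1)}+\bP_X^{(2)}$, whose dynamics is $\tau^\Gamma\otimes\tau^\Gamma$.
Let $\gamma_x:=\operatorname{Ad}S_x$, $\gamma_X:=\prod_{x\in X}\gamma_x$ and $\pi_x^\pm:=\frac12(1\pm\gamma_x)$.
The $\pi_x^\pm$ are commuting contractive projections, both on $\tilde\A_\Gamma$ and on tensors.
We call $T$ even at $x$ if $\gamma_xT=T$, and odd at $x$ if $\gamma_xT=-T$.
Note that $\gamma_X\tilde\Phi_X=\tilde\Phi_X$ and that
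\[
v_{x,X}:=\|\pi_x^-\tilde\Phi_X\|\leq2\|\bP_X\|\,.
\]
Theorem \ref{Thm: exponential} is thus a consequence of the following sharper statement.

\begin{proposition}\label{Prop: sharper}
Assume $m_1<\infty$ and that, for some $\varepsilon>0$,
\[
\theta:=\beta\sup_{x\in\Gamma}\sum_{X\ni x}e^{\varepsilon(|X|-1)}v_{x,X}<e^\varepsilon-1\,.
\]
Then the $(\beta,\tau^\Gamma)$-KMS state is unique.
\end{proposition}

Let $\omega_1,\omega_2$ be $(\beta,\tau^\Gamma)$-KMS states.
We apply Section \ref{Subsec: perturbed} to the KMS state $\omega_1\otimes\omega_2$ of the doubled system.
For $s\colon\Gamma\to[0,1]$ with $s_x=1$ for all but finitely many $x$, put
\[
\tilde\Phi^s_X:=\prod_{y\in X}(\pi_y^++s_y\pi_y^-)\,\tilde\Phi_X\,,
\qquad
P(s):=\sum_X(\tilde\Phi^s_X-\tilde\Phi_X)\,.
\]
Each factor $\pi_y^++s_y\pi_y^-$ is a convex combination of $1$ and $\gamma_y$, so the sum converges absolutely.
Write $F_s:=F_{P(s)}$ and $Z_s:=Z(P(s))$.
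The element $P(s)$ is affine in $s_x$, with slope $\sum_{X\ni x}V^s_{x,X}$, where
\[
V^s_{x,X}:=\prod_{y\in X\setminus\{x\}}(\pi_y^++s_y\pi_y^-)\,\pi_x^-\tilde\Phi_X\in\tilde\A_X\,.
\]
Each $V^s_{x,X}$ is self-adjoint, odd at $x$, fixed by $\gamma_X$, and has norm at most $v_{x,X}$.

\begin{lemma}\label{Lem: one step}
Let $s[r]$ be obtained from $s$ by replacing $s_x$ with $r$.
Then $Z_{s[r]}\leq Z_s$ for $0\leq r\leq s_x$, and every tensor $T$ which is odd at $x$ satisfies
\[
F_s(T)=-\beta\sum_{X\ni x}\int_0^{s_x}F_{s[r]}(T\otimes V^s_{x,X})\dd r\,.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{Lem: dynamics}, the generator perturbed by $P(s[0])$ sends $S_x$ to
$i[\tilde\Psi_x+\sum_{X\ni x}\tilde\Phi^{s[0]}_X,S_x]$.
This is zero by \eqref{Eq: swap} and because every $\tilde\Phi_X^{s[0]}$ is even at $x$.
By Lemma \ref{Lem: forms}(iv), $F_{s[0]}$ therefore vanishes on tensors odd at $x$.
Integrating Lemma \ref{Lem: forms}(ii) from $0$ to $s_x$ gives the identity, where (i) justifies exchanging the sum and the integral.

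The tensors $1\otimes V^s_{x,X}$ are odd at $x$ as well, so $r\mapsto Z_{s[r]}$ has zero derivative at $r=0$.
Being convex, it is non-decreasing on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: sharper}]
For $n\geq0$ let $\mathcal{T}_n$ be the set of tensors $T$, of any order, with the following two properties:
\begin{enumerate}[(a)]
\item $T$ is built from elements of $\tilde\A_\Lambda$ for some $\Lambda\Subset\Gamma$, and $\gamma_\Lambda T=-T$;
\item $T$ is even at all but at most $n$ sites.
\end{enumerate}
Property (a) persists when $\Lambda$ is enlarged, and $\mathcal{T}_0$ contains only zero tensors.
Let $G(n)$ be the least constant such that
\[
|F_s(T)|\leq G(n)\,Z_s\,\|T\|\qquad\text{for all }s\text{ and all }T\in\mathcal{T}_n\,.
\]
Then $G(0)=0$, and $G(n)\leq1$ by Lemma \ref{Lem: forms}(i).

Let $0\neq T\in\mathcal{T}_n$, let $Y\neq\varnothing$ be the set of sites at which $T$ is not even, and choose $x\in Y$.
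Split $T=\pi_x^+T+\pi_x^-T$.
The first part lies in $\mathcal{T}_{n-1}$.
To the second we apply Lemma \ref{Lem: one step}.
The tensor $(\pi_x^-T)\otimes V^s_{x,X}$ satisfies (a), because $V^s_{x,X}$ is fixed by $\gamma_X$.
It is even outside $Y\cup X$.
It is also even at $x$, since both factors are odd there.
Hence it lies in $\mathcal{T}_{n+|X|-2}$, and its norm is at most $\|T\|v_{x,X}$.
Using $Z_{s[r]}\leq Z_s$ we obtain
\begin{align}\label{Eq: recursion}
G(n)\leq G(n-1)+\beta\sup_{x\in\Gamma}\sum_{X\ni x}v_{x,X}\,G(n+|X|-2)\,,\qquad n\geq1\,.
\end{align}
Let $K:=\sup_ne^{-\varepsilon n}G(n)\leq1$.
By \eqref{Eq: recursion}, $K\leq e^{-\varepsilon}(1+\theta)K$.
Since $1+\theta<e^\varepsilon$, we get $K=0$.

For self-adjoint $A\in\A_\Lambda$, the element $A^{(1)}-A^{(2)}$ is a tensor of order one in $\mathcal{T}_{|\Lambda|}$.
Taking $s\equiv1$ gives $\omega_1(A)-\omega_2(A)=0$.
Hence $\omega_1=\omega_2$.
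\end{proof}

\subsection{A bound on double commutators}\label{Subsec: double}

From now on assume $m_2<\infty$ and set $\kappa:=2m_2$.
Since $|X|\geq2$ in all sums, $8m_0\leq4m_1\leq\kappa$.
Lieb-Robinson bounds for multiple commutators are studied in \cite{BP}.
We need the following summed form, which involves no metric.

\begin{lemma}\label{Lem: double}
For every $A\in\A_\Gamma$ with $\ell(A)<\infty$ and every choice of $V_x\in\U_x$,
\[
\sum_{x}\sum_{y\neq x}\sup_{U\in\U_y}\big\|[A,[U,\tau^\Gamma_t(V_x)]]\big\|\leq20\,e^{\kappa|t|}\big(e^{\kappa|t|}-1\big)\,\ell(A)\,.
\]
\end{lemma}

\begin{proof}
It suffices to treat finite $\Gamma$.
Indeed, one can apply the finite-volume bound to $\tau^\Lambda$ and $E_{\Gamma\setminus\Lambda}A$, and let $\Lambda\uparrow\Gamma$ in each finite partial sum.
Take $t\geq0$.
For $a\in[0,\infty)^\Gamma$ write $a(Y):=\sum_{z\in Y}a_z$ and define
\begin{align*}
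N_{xy}(t,a)&:=\sup\big\{\|[A,[U,\tau^\Gamma_t(V)]]\|\;\big|\;U\in\U_y,\ V\in\U_x,\ o_z(A)\leq a_z\ \forall z\big\}\,,\\
N(t)&:=\sup_{a(\Gamma)\leq1}\sum_{x,y}N_{xy}(t,a)\,.
\end{align*}
The function $N_{xy}$ is homogeneous in $a$.
The function $N$ is lower semicontinuous, and bounded by \eqref{Eq: commutator bound}.

Fix $a$ with $a(\Gamma)\leq1$, and $A,U,V$ as in the definition of $N_{xy}(t,a)$.
Write \eqref{Eq: Duhamel} for $V^s:=\tau_s^\Gamma(V)$ in place of $A_s$, and take the commutator with $A$.
The first term vanishes if $x\neq y$.
If $x=y$, then $\tau'_t([U_0,V])\in\A_x$ has norm at most $2$, so this term contributes at most $4a_x$.
The integrand contributes at most
\[
\sum_{Y\ni y}\big\|[A',[U_s,[\bP_Y,V^s]]]\big\|\,,\qquad A':=\tau'_{s-t}(A)\,.
\]
Deleting terms from the potential only decreases $J$.
So \eqref{Eq: LR} gives $o_z(A')\leq a'_z$, where $a':=D(t-s)a$ does not depend on $y$ and $a'(\Gamma)\leq e^{\kappa(t-s)}$.

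Order $Y$ and put $C_w:=E_{\{z\in Y:\,z<w\}}(V^s-E_wV^s)$ for $w\in Y$.
These elements sum to $V^s-E_YV^s$, so $[\bP_Y,V^s]=\sum_{w\in Y}[\bP_Y,C_w]$.
By \eqref{Eq: average}, $C_w$ is an average of elements $R^*u^*[u,V^s]R$, with $u\in\U_w$ and $R$ a product of single-site unitaries.
We have $o_w(V^s)\leq2D_{wx}(s)$, and $RA'R^*$ has the same oscillations as $A'$.
Therefore
\[
\|C_w\|\leq2D_{wx}(s)\,,\qquad\|[A',C_w]\|\leq2a'_wD_{wx}(s)+N_{xw}(s,a')\,.
\]
The Leibniz rule for $[A',\cdot\,]$ and \eqref{Eq: commutator bound} now give
\begin{align*}
\big\|[A',[U_s,[\bP_Y,C_w]]]\big\|
&\leq\|\bP_Y\|\Big(4a'_y\|C_w\|+8a'(Y)\|C_w\|+4\|[A',C_w]\|\Big)\\
&\leq\|\bP_Y\|\Big(32\,a'(Y)D_{wx}(s)+4N_{xw}(s,a')\Big)\,.
\end{align*}
Sum over $x$, $y$, $Y\ni y$ and $w\in Y$.
The first term yields at most
\begin{align}\label{Eq: second moment}
32\,e^{\kappa s}\sum_Y|Y|^2\|\bP_Y\|\,a'(Y)\leq32\,m_2\,e^{\kappa t}=16\kappa e^{\kappa t}\,,
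\end{align}
and the second at most $4m_1e^{\kappa(t-s)}N(s)$.
With $n(s):=e^{-\kappa s}N(s)$ we have shown
\[
\sum_{x\neq y}N_{xy}(t,a)\leq e^{\kappa t}\kappa\int_0^t(16+n(s))\dd s\,,
\qquad
n(t)\leq4+\kappa\int_0^t(16+n(s))\dd s\,.
\]
By Gr\"onwall's lemma the second inequality gives $16+n(t)\leq20e^{\kappa t}$.
Inserting this in the first one finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: polynomial}}\label{Subsec: proof polynomial}

Multiplying all potentials by $\beta$, we may assume that $\beta=1$ and $\kappa\leq2\cdot10^{-3}$.

This time the second copy is a non-interacting reservoir.
We equip $\tilde\A_\Gamma$ with the potentials $\tilde\Psi_x$ and $\bP^{(1)}_X$, and denote the resulting dynamics by $\hat\tau$.
Lemmas \ref{Lem: dynamics} and \ref{Lem: double} apply to $\hat\tau$ with the same constants.
Let $\eta_x$ be the Gibbs state of $\Psi_x$, let $\eta:=\bigotimes_x\eta_x$, and let $\mathbb{E}:=\mathrm{id}\otimes\eta\colon\tilde\A_\Gamma\to\A_\Gamma$.
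If $\omega$ is a KMS state for $\tau^\Gamma$, then $\omega\circ\mathbb{E}=\omega\otimes\eta$ is a KMS state for $\hat\tau$.

We identify $A\in\A_\Gamma$ with $A^{(1)}$, and write $\tilde o_x,\tilde\ell$ for oscillations in $\tilde\A_\Gamma$.
Since $\tilde o_x(A)\leq2\|A-E_xA\|$, we have $\tilde\ell(A)\leq2\ell(A)$ for $A\in\A_\Gamma$.

Consider the probability densities
\[
f(t):=\sqrt{2/\pi}\,e^{-2t^2}\,,\qquad h(s):=\frac1{\cosh\pi s}\,.
\]
Fix $x$, and put $S_x(t):=\hat\tau_t(S_x)$ and $K_z:=\int f(t-z)S_x(t)\dd t$ for $z\in\mathbb{C}$.
Then $K_z=\hat\tau_z(K_0)$ is entire in $z$ and bounded on horizontal strips, and $K_z^*=K_{\bar z}$.
Define a bounded map on $\A_\Gamma$ by
\[
L_x(A):=\frac12\,\mathbb{E}\int h(s)\Big(K_{s-i/2}[A,K_s]+[K_s,A]K_{s+i/2}\Big)\dd s\,,
\]
and set $L_\Lambda:=\sum_{x\in\Lambda}L_x$ for $\Lambda\Subset\Gamma$.

\begin{lemma}\label{Lem: semigroup}
For $u\geq0$ the map $e^{uL_\Lambda}$ is a contraction of $\A_\Gamma$ which preserves every $(1,\tau^\Gamma)$-KMS state.
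\end{lemma}

\begin{proof}
For a KMS state $\hat\omega$ of $\hat\tau$, \eqref{Eq: KMS} gives $\hat\omega(K_{s-i/2}C)=\hat\omega(CK_{s+i/2})$.
With $C=[A,K_s]$ the two terms of the integrand cancel.
Hence $\omega\circ L_x=0$ for every KMS state $\omega$ of $\tau^\Gamma$.

Expanding the commutators gives $L_x(A)=\mathcal{J}(A)-BA-AB^*$, where $B:=\frac12\mathbb{E}\int h(s)K_{s-i/2}K_s\dd s$ and
\[
\mathcal{J}(A):=\frac12\,\mathbb{E}\int h(s)\big(K_{s-i/2}AK_s+K_sAK_{s+i/2}\big)\dd s\,.
\]
The function $h$ is analytic for $|\operatorname{Im}s|<1/2$.
Shift the contour by $i/4$ in the first term and by $-i/4$ in the second.
This gives
\[
\mathcal{J}(A)=\mathbb{E}\int\frac{\sqrt2\cosh\pi s}{\cosh2\pi s}\,K_{s+i/4}^*\,A\,K_{s+i/4}\dd s\,,
\]
which is completely positive.
Since $L_x(1)=0$, the product formula shows that $e^{uL_\Lambda}$ is unital and completely positive, hence contractive.
\end{proof}

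For $U\in\U_y$ define remainders $R_{xy}(U,A)$ by
\begin{align}\label{Eq: remainders}
[U,L_x(A)]=
\begin{cases}
L_x([U,A])+R_{xy}(U,A)&x\neq y\,,\\
-[U,A]+R_{yy}(U,A)&x=y\,,
\end{cases}
\end{align}
and let $\rho_{xy}(A):=\sup_{U\in\U_y}\|R_{xy}(U,A)\|$.

\begin{lemma}\label{Lem: remainders}
If $\ell(A)<\infty$, then $\sum_{x,y}\rho_{xy}(A)\leq\frac14\ell(A)$.
\end{lemma}

\begin{proof}
Inserting the definition of $K_z$ we get
\begin{align}\label{Eq: kernel}
L_x(A)=\mathbb{E}\iint\Big(k(t,t')\,S_x(t)[A,S_x(t')]+\overline{k(t,t')}\,[S_x(t'),A]S_x(t)\Big)\dd t\dd t'\,,
\end{align}
with $k(t,t'):=\frac12\int h(s)f(t-s+\frac i2)f(t'-s)\dd s$.
One has $\iint k=\frac12$ and $2|k|\leq\sqrt e\,p$, where
\[
p(t,t'):=\int h(s)f(t-s)f(t'-s)\dd s
\]
is a symmetric probability density.
We write $\langle\,\cdot\,\rangle$ for averages with respect to $p$.

Let $x\neq y$.
The map $[U,\cdot\,]$ commutes with $\mathbb{E}$, so the Leibniz rule in \eqref{Eq: kernel} gives
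\[
\|R_{xy}(U,A)\|\leq\sqrt e\,\Big\langle\tilde o_y(S_x(t))\,\|[A,S_x(t')]\|+\|[A,[U,S_x(t')]]\|\Big\rangle\,.
\]
By \eqref{Eq: LR},
\begin{align}\label{Eq: first order sums}
\sum_{y\neq x}\tilde o_y(S_x(t))\leq2(e^{\kappa|t|}-1)\,,
\qquad
\sum_x\|[A,S_x(t')]\|\leq\tilde\ell(\hat\tau_{-t'}(A))\leq e^{\kappa|t'|}\tilde\ell(A)\,.
\end{align}
Together with Lemma \ref{Lem: double} this yields
\[
\sum_{x\neq y}\rho_{xy}(A)\leq\sqrt e\,\tilde\ell(A)\,\Big\langle e^{\kappa|t'|}\Big(2(e^{\kappa|t|}-1)+20(e^{\kappa|t'|}-1)\Big)\Big\rangle\,.
\]

Let $x=y$.
If $S_y(t)$ and $S_y(t')$ are replaced by $S_y$, the right-hand side of \eqref{Eq: kernel} becomes $\mathbb{E}(S_yAS_y)-A$.
The element $\mathbb{E}(S_yAS_y)$ is obtained by applying $\eta_y$ to $A$ at the site $y$, so it commutes with $\U_y$.
Hence
\[
\rho_{yy}(A)\leq2\sqrt e\,\Big\langle\|S_y(t)-S_y\|\,\|[A,S_y(t')]\|+\|[A,S_y(t')-S_y]\|\Big\rangle\,.
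\]
By \eqref{Eq: swap},
\[
S_y(t)-S_y=i\sum_{X\ni y}\int_0^t\hat\tau_s([\bP^{(1)}_X,S_y])\dd s\,.
\]
Thus $\|S_y(t)-S_y\|\leq2m_0|t|\leq\kappa|t|/4$.
Moreover, by \eqref{Eq: commutator bound} and \eqref{Eq: LR},
\[
\sum_y\|[A,S_y(t')-S_y]\|\leq4m_1\int_0^{|t'|}e^{\kappa s}\tilde\ell(A)\dd s\leq(e^{\kappa|t'|}-1)\tilde\ell(A)\,.
\]

We add the two cases, using \eqref{Eq: first order sums} once more, together with $e^b-1\leq be^b$ and $\tilde\ell(A)\leq2\ell(A)$.
With $M:=\max\{|t|,|t'|\}$ the result is
\[
\sum_{x,y}\rho_{xy}(A)\leq2\sqrt e\,\kappa\,\ell(A)\,\big\langle(\tfrac52|t|+22|t'|)\,e^{2\kappa M}\big\rangle
=49\sqrt e\,\kappa\,\ell(A)\,\big\langle|t|e^{2\kappa M}\big\rangle\,.
\]
The marginals of $p$ equal $f*h$, so $\langle e^{bt}\rangle=e^{b^2/8}/\cos(b/2)$ for $|b|<\pi$.
In particular $\langle t^2\rangle=\frac12$ and $\langle e^{4\kappa M}\rangle\leq4\langle e^{4\kappa t}\rangle\leq\frac92$.
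By the Cauchy-Schwarz inequality $\langle|t|e^{2\kappa M}\rangle\leq\frac32$.
Finally, $49\sqrt e\cdot2\cdot10^{-3}\cdot\frac32<\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: polynomial}]
Let $\ell(A)<\infty$, $\Lambda\Subset\Gamma$ and $A_u:=e^{uL_\Lambda}(A)$.
By \eqref{Eq: remainders} and Lemma \ref{Lem: remainders}, $\ell(L_x(B))\leq(\|L_x\|+2)\ell(B)$ whenever $\ell(B)<\infty$.
The exponential series then shows that $\ell(A_u)$ is locally bounded in $u$.

For $U\in\U_y$, \eqref{Eq: remainders} gives
\[
\frac{\mathrm{d}}{\mathrm{d}u}[U,A_u]=\big(L_{\Lambda\setminus\{y\}}-1_\Lambda(y)\big)([U,A_u])+\sum_{x\in\Lambda}R_{xy}(U,A_u)\,.
\]
Since $L_{\Lambda\setminus\{y\}}$ generates contractions,
\[
o_y(A_u)\leq e^{-u1_\Lambda(y)}o_y(A)+\int_0^u\sum_{x\in\Lambda}\rho_{xy}(A_s)\dd s\,.
\]
Summing over $y$ and using Lemma \ref{Lem: remainders},
\[
\ell(A_u)\leq e^{-u}o_\Lambda(A)+o_{\Gamma\setminus\Lambda}(A)+\frac14\int_0^u\ell(A_s)\dd s\,.
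\]
Gr\"onwall's lemma gives $\ell(A_s)\leq e^{s/4}\ell(A)$.
Substituting this back,
\[
\ell(A_1)\leq(e^{-1}+e^{1/4}-1)\ell(A)+o_{\Gamma\setminus\Lambda}(A)\leq\tfrac23\ell(A)+o_{\Gamma\setminus\Lambda}(A)\,.
\]

Let $\omega_1,\omega_2$ be KMS states and let $d:=\sup\{|\omega_1(A)-\omega_2(A)|:\ell(A)\leq1\}$.
By \eqref{Eq: commutator bound}, $d\leq2$.
By Lemma \ref{Lem: semigroup},
\[
|\omega_1(A)-\omega_2(A)|=|\omega_1(A_1)-\omega_2(A_1)|\leq d\,\big(\tfrac23\ell(A)+o_{\Gamma\setminus\Lambda}(A)\big)\,.
\]
Letting $\Lambda\uparrow\Gamma$ we find $d\leq\frac23d$, so $d=0$.
Local observables have finite $\ell$, and therefore $\omega_1=\omega_2$.
\end{proof}

\begin{remark}
The second moment is essential to this argument only in \eqref{Eq: second moment}.
All other estimates can be stated in terms of $m_1$.
The extra factor $|Y|$ arises because a term $\bP_Y$ is affected by the update of each of its $|Y|$ sites.
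We do not know how to avoid it.
\end{remark}

\section{Consequences of Theorems \ref{Thm: exponential} and \ref{Thm: polynomial}}\label{Sec: consequences}

\subsection{Comparison of the subcritical inverse temperatures}

\begin{proof}[Proof of Corollary \ref{Cor: k-body}]
We have $\|\bP\|_\varepsilon\leq e^{\varepsilon(k-1)}m_0$.
So \eqref{Eq: exponential condition} holds if $2\beta m_0<(e^\varepsilon-1)e^{-\varepsilon(k-1)}$.
For $k=2$ the right-hand side tends to $1$ as $\varepsilon\to\infty$.
For $k\geq3$ choose $e^\varepsilon=\frac{k-1}{k-2}$.
The right-hand side then equals $\frac1{k-1}(1+\frac1{k-2})^{-(k-2)}>\frac1{e(k-1)}$.
\end{proof}

To compare with \eqref{Eq: DPV}, use Theorem \ref{Thm: exponential} with exponent $\varepsilon+\log3$.
The ratio of the two thresholds is
\[
\frac{3(3e^\varepsilon-1)(1+e^\varepsilon)}{\varepsilon}
=\frac{3(3e^{2\varepsilon}+2e^\varepsilon-1)}{\varepsilon}\geq3(6e+2)>50\,.
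\]
For pair interactions the best choice of $\varepsilon$ in \eqref{Eq: DPV} gives approximately $\beta m_0<0.0065$.
Corollary \ref{Cor: k-body} improves this by a factor of about $77$.

\begin{example}
Consider the spin-$\frac12$ Heisenberg model on $\mathbb{Z}^\nu$, with $\bP_{\{x,y\}}=-\frac{\lambda}{4}\sum_{a=1}^3\sigma_x^a\sigma_y^a$ on nearest neighbours.
Here
\[
\pi_x^-\tilde\Phi_{\{x,y\}}=-\frac\lambda2\sum_aM_x^aM_y^a\,,\qquad M^a:=\tfrac12\big((\sigma^a)^{(1)}-(\sigma^a)^{(2)}\big)\,.
\]
In a suitable orthonormal basis, formed by the singlet $e_0$ and triplet vectors $e_1,e_2,e_3$, one has $M^a=|e_a\rangle\langle e_0|+|e_0\rangle\langle e_a|$.
It follows that $v_{x,\{x,y\}}=\sqrt3|\lambda|/2$.
Proposition \ref{Prop: sharper} with $\varepsilon\to\infty$ gives uniqueness for $\beta\nu|\lambda|<1/\sqrt3\approx0.577$, in an arbitrary inhomogeneous magnetic field.
The bound of \cite{DPV2} at zero field is approximately $\beta\nu|\lambda|<0.0043$.
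\end{example}

\begin{example}
On $\mathbb{Z}^\nu$, attach to every cube of side $r\geq2$ an arbitrary term of norm $r^{-b}$.
Then $\|\bP\|_\varepsilon=\infty$ for all $\varepsilon>0$, so the criteria of \cite{BR,FU,DPV2} do not apply.
However, $m_2=\sum_{r\geq2}r^{3\nu-b}$ is finite for $b>3\nu+1$.
In this range Theorem \ref{Thm: polynomial} provides a positive subcritical inverse temperature.
\end{example}

\subsection{Sharpness}\label{Subsec: sharpness}

A finite-range potential of classical Ising spins can be regarded as a diagonal quantum potential.
Distinct Gibbs measures then define distinct KMS states, by composition with the conditional expectation onto the diagonal \cite{AI}.
Classical examples therefore limit any possible improvement.

For the Ising model with coupling $\lambda>0$ on the regular tree of degree $q$, there are several Gibbs measures when $(q-1)\tanh\beta\lambda>1$ \cite[Ch. 12]{Georgii}.
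Here $m_0=q\lambda$.
Letting $q\to\infty$ shows, as in \cite{Simon}, that the constant $1/2$ in Corollary \ref{Cor: k-body} cannot be replaced by any number greater than $1$.

The next example uses a majority rule, in the spirit of \cite{BK}.

\begin{proposition}
Let $p<1/2$ and $c>0$.
There are a countable set $\Gamma$ and a potential with $\Psi=0$ and $m_p<c$ which has several KMS states at $\beta=1$.
\end{proposition}

\begin{proof}
Let $k$ be odd and let $\Gamma$ be the rooted tree in which each vertex $x$ has a set $C_x$ of $k$ children.
Put
\[
\bP_{\{x\}\cup C_x}:=-\lambda\,\sigma_x\operatorname{sgn}\sum_{y\in C_x}\sigma_y\,,\qquad\lambda:=2/\sqrt k\,.
\]
Each site lies in at most two terms, so $m_p\leq2(k+1)^p\lambda<c$ for large $k$.

Suppose that the children of $x$ are independent with mean $\mu$, and draw $\sigma_x$ with probability $e^{-\bP_{\{x\}\cup C_x}}/(2\cosh\lambda)$.
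Then $\sigma_x$ has a mean $\chi(\mu)$, where $\chi$ is an odd polynomial with $\chi(1)<1$.
For large $k$,
\[
\chi'(0)=k\binom{k-1}{(k-1)/2}2^{1-k}\tanh\lambda\geq\sqrt{k/2}\,\tanh\lambda>1\,.
\]
So $\chi$ has fixed points $\pm\mu_*\neq0$.

Take the spins of generation $n$ independent with mean $\pm\mu_*$, and draw the earlier generations by the rule above.
These laws are consistent in $n$ and define two distinct measures.
The normalization $2\cosh\lambda$ does not depend on the spins, so both measures have the Gibbs conditional probabilities.
\end{proof}

The infimum of the exponents $p$ for which small $\beta m_p$ implies uniqueness on every countable set therefore lies in $[1/2,2]$.

\subsection{Common subcritical region for quantum and classical systems}

Let $\varphi$ be a continuous classical potential on $(\mathbb{S}^2)^\Gamma$, with multilocal part $\bar\varphi$.
Let $Q_\Gamma$ be the spin-$j$ quantization map used in \cite{DPV1,DPV2}.
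It preserves supports and self-adjointness, and it has norm one.
The following improves \cite[Cor. 1.4]{DPV2}, where the hypothesis depends on the single-site part of $\varphi$.
We state the classical part in terms of Gibbs measures, so no differentiability is needed.

\begin{corollary}
Assume that $\bar\varphi$ satisfies \eqref{Eq: exponential condition} or \eqref{Eq: polynomial condition}, with supremum norms.
Then $\varphi$ has a unique Gibbs measure at inverse temperature $\beta$.
Moreover, for every $j$, the potential $Q_\Gamma(\varphi)$ has a unique $(\beta,\tau^\Gamma)$-KMS state.
\end{corollary}

\begin{proof}
Since $\|Q_\Gamma(\bar\varphi_X)\|\leq\|\bar\varphi_X\|$, the quantum statement follows from Theorem \ref{Thm: exponential} or Theorem \ref{Thm: polynomial}.
For $n\geq2$ we have $(n-1)(e^\varepsilon-1)\leq e^{\varepsilon(n-1)}$ and $n-1\leq n^2$.
So either hypothesis implies \eqref{Eq: Dobrushin}, which gives the classical statement.
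\end{proof}

\end{document}
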